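\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\h}{\mathfrak h}
\newcommand{\e}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
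\newcommand{\vt}{\vartheta}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:} }
\newcommand{\eop}{\ $\blacksquare$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf The Schottky problem and a Torelli theorem\\[1mm]
for the double-elliptic system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\bf The double-elliptic system} has as Hamiltonians the ratios of
theta functions on the Prym varieties of curves lying on a
$(1,N)$-polarized abelian surface. For such ratios to commute, the
abelian variety has to satisfy certain algebraic equations. Aminov,
Braden, Mironov, Morozov and Zotov suggested that these equations single
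out the double-elliptic system and its degenerations. We prove, for all
$N\geq4$, that the Prym locus is an irreducible component of the variety
they define. We show that one general Prym variety determines the whole
integrable system, and for $N\geq5$ also the curve and the surface. For
three particles we classify the solutions at arbitrary coupling: every
solution with a simple fibre is a limit of double-elliptic ones.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Theta functions in involution}

We fix an integer $N\geq3$, called {\bf the number of particles}, and
write $n=N-1$ and $\e(z)=\exp(2\pi iz)$. Let
\[
\h=\Big\{p\in\C^N\ \Big|\ \sum p_i=0\Big\},\qquad
\h^*=\C^N/\C(1,\dots,1).
\]
Denote by $Q=\h\cap\Z^N$ the root lattice. For $0\leq k<N$, let
$L_k\subset\h^*$ be the image of the set of integer vectors with sum
$k$. In particular, $L_0\cong Q$. Let $\HH\subset\Sym^2\h$ be the Siegel
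space of symmetric forms on $\h^*$ with positive definite imaginary
part. For $T\in\HH$, the functions
\[
\vt_k(p,T)=\sum_{m\in L_k}\e\big(\tfrac12T(m,m)+\langle m,p\rangle\big),
\qquad 0\leq k<N,
\]
form a basis of sections of a polarization of type $(1,\dots,1,N)$ on
the abelian variety $A_T=\h/(Q+TL_0)$. We consider
$\vt=(\vt_0,\dots,\vt_{N-1})$ as a vector in $\C^N$. The moduli space
of polarized abelian varieties of this type is denoted by $\cA$.

\begin{definition}
Let $F$ be a holomorphic function on a connected open subset
$U\subset\h^*$, with Hessian $F''(a)\in\HH$ for all $a\in U$. We call
$F$ {\bf a solution} if the ratios of the functions $\vt_k(p,F''(a))$
Poisson commute with respect to the standard symplectic form on
$U\times\h$. The varieties $A_{F''(a)}$ are called {\bf the fibres} of
$F$.
\end{definition}

Hamiltonians of this form were proposed in \cite{BMMM} and \cite{MM}, as
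the common generalization of the Calogero and Ruijsenaars systems which
is elliptic in both positions and momenta.\footnote{The bi-elliptic
system of Koroteev and Shakirov is also often called double-elliptic. It
is a different system; see \cite{Z} for a comparison and recent results.}

Choose dual linear coordinates $a_r$ on $\h^*$ and $p_r$ on $\h$, with
$1\leq r\leq n$, and write $\partial_r=\partial/\partial p_r$. For a
cubic $C\in\Sym^3\h$, put
\begin{equation}\label{Omega}
\Omega_T(C)=\sum_{r,s,t}C_{rst}\;
\vt\wedge\partial_r\vt\wedge\partial_s\partial_t\vt .
\end{equation}
This is a function of $p$ with values in $\Lambda^3\C^N$.

\begin{definition}
A cubic $C$ is {\bf admissible for $T$} if $\Omega_T(C)$ vanishes
identically. Admissible cubics form a vector space $\cC_T$.
{\bf The Schottky locus} $\cS\subset\cA$ is the set of all $A_T$ with
$\cC_T\neq0$.
\end{definition}

As noticed in \cite{ABMMZ}, $F$ is a solution if and only if
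$F'''(a)\in\cC_{F''(a)}$ for all $a$ (Claim \ref{linear}). The Schottky
locus is a closed algebraic subset of $\cA$ (Claim \ref{algebraic}). It
contains all fibres of all non-quadratic solutions.

\subsection{Prym varieties of curves on abelian surfaces}

Let $S$ be an abelian surface with a non-zero holomorphic 2-form
$\sigma_S$, and $H$ an ample line bundle of type $(1,N)$. A smooth curve
$\Sigma\in|H|$ has genus $N+1$. The kernel $P$ of the natural map
$J(\Sigma)\to S$ is called {\bf the Prym variety} of $\Sigma\subset S$.
It is an abelian variety of dimension $n$, and the theta divisor of
$J(\Sigma)$ induces on it a polarization of type $(1,\dots,1,N)$
(\cite[Section 12.1]{BL}).

Up to isomorphism, the pairs $\Sigma\subset S$ form an irreducible
family of dimension $3+n=N+2$. {\bf The Prym locus} $\cP\subset\cA$ is
the closure of the set of their Prym varieties.

A tangent vector $v\in T_\Sigma|H|$ is a normal vector field along
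$\Sigma$. Contracting it with $\sigma_S$, we obtain an isomorphism
\[
T_\Sigma|H|\cong H^0(K_\Sigma)/H^0(\Omega^1_S)=(\Lie P)^*.
\]
Each $\gamma\in H_1(P,\Z)$ gives a closed 1-form
$v\mapsto\int_\gamma i_v\sigma_S$ near $\Sigma\in|H|$. If
$\sigma_S=dx\wedge dw$, this form is the differential of
$\int_\gamma x\,dw$.

Choose an identification $H_1(P,\Z)=Q\oplus L_0$ such that both summands
are isotropic and the intersection pairing between them is the standard
one. The periods over $Q$ give a local coordinate $a\in\h^*$ on $|H|$,
and the Prym varieties become $A_{T(a)}$. The periods over $L_0$ have
symmetric Jacobian $T(a)$. Therefore, $T=F''$ for some function $F$.

\begin{definition}
A function $F$ obtained in this way is called {\bf a double-elliptic
prepotential}.
\end{definition}

Changing $\sigma_S$ and the constants of integration, we can replace
$F(a)$ by $\lambda^{-2}F(\lambda a+c)$ and add an affine function to it.

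This family of curves was associated with the double-elliptic system by
H.~Braden and T.~Hollowood \cite{BH}. The corresponding family of Prym
varieties is birational to a Lagrangian fibration of a hyperk\"ahler
manifold of generalized Kummer type (\cite{De}).

\subsection{The Schottky problem}

The original conjecture of \cite{BMMM} and \cite{MM} says that
double-elliptic prepotentials are solutions, so that $\cP\subset\cS$.
For the elliptic Calogero system the commutativity was shown by
A.~Marshakov \cite{Ma}. We need the general case and include a proof
(Proposition \ref{involutive}).

The subject of this paper is the converse, raised by Aminov, Braden,
Mironov, Morozov and Zotov in \cite{ABMMZ}. They observed that for
$N\geq5$ the condition $\cC_T\neq0$ restricts the period matrix, and
suggested that the solutions are exhausted by the double-elliptic system
and its degenerations. Their evidence was a computation of the first
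Taylor coefficients of the perturbative prepotential for $N=5$, within
an ansatz. The first instanton corrections for $N=3$ were computed in
\cite{AMM1}.

The description of $\cS$ is a problem of Schottky type. It concerns a
single abelian variety, which is not assumed to belong to any integrable
system. Our main result solves it in the weak sense, for every $N$.

\begin{theorem}\label{schottky}
Let $N\geq4$. Then the Prym locus $\cP$ has dimension $N+2$, and it is
an irreducible component of the Schottky locus $\cS$. For a general
point $A_T\in\cP$, the space $\cC_T$ is one-dimensional, and its
generator is injective as a map $\h^*\to\Sym^2\h$.
\end{theorem}

\pf See Subsection \ref{schottky_proof}.\eop

For Jacobians, results of this kind are due to B.~Dubrovin \cite{Du},
for the KP equation, and to B.~van Geemen \cite{vG}, for the
Schottky--Jung relations. Like van Geemen, we bound a Zariski tangent
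space at a boundary point of the moduli space.

\begin{remark}
For $N\geq5$ the Schottky locus is strictly bigger than $\cP$, because
it contains large families of non-simple abelian varieties (Example
\ref{cubes}). We do not prove that $\cP$ is the only component
containing simple ones. This stronger statement remains open.
\end{remark}

\subsection{Torelli-type theorems}

It follows that the whole integrable system is determined by one fibre.

\begin{theorem}\label{one_fibre}
Let $N\geq4$. There exists a dense Zariski open subset
$\cP^\circ\subset\cP$ with the following properties.
\begin{description}
\item[(i)] If $F$ is a non-quadratic solution with
$A_{F''(a_0)}\in\cP^\circ$, then $F$ is a double-elliptic prepotential
in a neighbourhood of $a_0$.
\item[(ii)] The germ of such $F$ is determined by the matrix $F''(a_0)$,
up to the transformations $F(a)\mapsto\lambda^{-2}F(\lambda a+c)$ and
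affine summands.
\end{description}
\end{theorem}

\pf See Subsection \ref{one_fibre_proof}.\eop

The critical values of the Hamiltonians form a hypersurface in $\PP^n$,
and its projective dual is the abelian surface $\Pic^0(S)$. This gives a
generic Torelli theorem, analogous to the one of Friedman and Smith
\cite{FS} for classical Prym varieties.

\begin{theorem}\label{torelli}
Let $N\geq5$. Then the map associating to $\Sigma\subset S$ its
polarized Prym variety is generically injective.
\end{theorem}

\pf See Subsection \ref{torelli_proof}.\eop

\subsection{Three and four particles}

When $N=4$, one has $\dim\cA=6=N+2$. Theorems \ref{schottky} and
\ref{one_fibre} give the following corollary. Its first assertion was
predicted in \cite{ABMMZ}. Curves of genus 5 on abelian surfaces were
related to general abelian threefolds in \cite{BCV}.

\begin{corollary}
Let $N=4$. Then every period matrix has a non-zero admissible cubic. A
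non-quadratic solution is double-elliptic near its general point, unless
all its fibres lie in the proper subvariety $\cA\setminus\cP^\circ$.\eop
\end{corollary}

The case $N=3$ was studied in \cite{AMMZ}, \cite{ABMMZ} and \cite{AMM1}.
Here a solution is not determined by one fibre, but the exhaustion
statement holds.

\begin{theorem}\label{three}
Let $N=3$, and let $F$ be a solution such that the abelian surface
$A_{F''(a_0)}$ is simple. Then there is a sequence of germs of
double-elliptic prepotentials at $a_0$ which extend to a common
neighbourhood of $a_0$ and converge there uniformly to $F$.
\end{theorem}

\pf See Section \ref{three_section}.\eop

Without the simplicity assumption, the solutions depend on an arbitrary
function (Example \ref{cubes}).

\section{Admissible cubics}

\begin{claim}\label{linear}
(\cite{ABMMZ}) A function $F$ with $F''\in\HH$ is a solution if and only
if $F'''(a)\in\cC_{F''(a)}$ for all $a$.
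\end{claim}

\pf Let $\Phi(a,p)$ be a non-zero $\C^N$-valued function. The ratios of
its components commute if and only if
\begin{equation}\label{commute}
\sum_r\Phi\wedge\frac{\partial\Phi}{\partial p_r}\wedge
\frac{\partial\Phi}{\partial a_r}=0.
\end{equation}
Indeed, this is clear when $\Phi_0=1$, and replacing $\Phi$ by $h\Phi$
multiplies the left side by $h^3$. For $\Phi=\vt(p,F''(a))$, the heat
equation gives
\[
4\pi i\,\frac{\partial\Phi}{\partial a_r}
=\sum_{s,t}F_{rst}\,\partial_s\partial_t\vt .
\]
This turns \eqref{commute} into $\Omega_{F''}(F''')=0$.\eop

\begin{claim}\label{algebraic}
The subspace $\cC_T\subset\Sym^3\Lie A_T$ depends only on the polarized
abelian variety $A_T$. The sets $\{\dim\cC_T\geq d\}$ are Zariski closed
in $\cA$.
\end{claim}

\pf Replace $\vt$ by $h\vt$ in \eqref{Omega}, where $h$ is a function of
$p$. We obtain
\[
h^3\,\Omega_T(C)+2h^2\sum C_{rst}(\partial_sh)\,
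\vt\wedge\partial_r\vt\wedge\partial_t\vt,
\]
and the last sum vanishes, because $C$ is symmetric. Let $M$ be a line
bundle representing the polarization, and $V=H^0(M)$. We have shown that
$\Omega$ is an intrinsically defined linear map
\[
\Sym^3\Lie A\longrightarrow\Lambda^3V^*\otimes H^0(M^3).
\]
Its kernel does not change when $M$ is translated. In an algebraic
family of pairs $(A,M)$, this map is a morphism of vector bundles.\eop

\begin{example}\label{cubes}
Suppose that $A_T$ contains an elliptic curve of degree 2, with tangent
vector $t$. On each translate of this curve the functions $\vt_k$ span a
space of dimension at most 2. Therefore,
$\Omega_T(t^3)=\vt\wedge\partial_t\vt\wedge\partial_t^2\vt=0$.

Let $T_0(m,m)=\sum m_i^2-\frac1N(\sum m_i)^2$ be the standard form on
$\h^*$, and take
\[
F(a)=\tfrac\tau2\,T_0(a,a)+f(a_1-a_2),
\]
where $f$ is any holomorphic function such that $F''\in\HH$. The root
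$t=e_1-e_2$ satisfies $F''t=(\tau+2f'')t$, hence it is tangent to an
elliptic curve of degree $\langle t,t\rangle=2$. Since $F'''=f'''t^3$,
the function $F$ is a solution.

The abelian varieties containing such a curve form a family of dimension
$1+n(n-1)/2$, which is at least $N+2$ for $N\geq5$. By Theorem
\ref{schottky}, the admissible cubic of a general Prym variety is not a
cube. Therefore, this family does not lie in $\cP$.
\end{example}

\section{Prym varieties and the Fourier--Mukai transform}\label{FM}

In this section we interpret the Hamiltonians as a second Lagrangian
fibration of the phase space. The idea that dual integrable systems are
two fibrations of one manifold is taken from \cite{FGNR}. Until the last
proof of the section, we assume that $\NS(S)=\Z H$.

\subsection{The phase space}

Let $\cM$ be the moduli space of torsion-free sheaves of rank 1 and
Euler characteristic 0 on curves algebraically equivalent to $H$. All
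these curves are integral. We use the following known facts.

\begin{description}
\item[(a)] The space $\cM$ is smooth of dimension $2N+2$. The Yoneda
product $\Ext^1(\cE,\cE)^{\otimes2}\to\Ext^2(\cE,\cE)\cong\C$ defines on
it a holomorphic symplectic form $\sigma$ (\cite{Mu2}).
\item[(b)] Over the smooth curves, the support map is a submersion with
Lagrangian fibres. The pairing induced by $\sigma$ between
$H^0(N_\Sigma)\cong H^0(K_\Sigma)$ and $H^1({\cal O}_\Sigma)$ is Serre
duality, up to a non-zero constant (\cite{DM}).
\item[(c)] Each fibre of the support map is irreducible of dimension
$N+1$, and line bundles are dense in it (\cite{AIK}). In particular,
sheaves with smooth support are dense in $\cM$.
\end{description}

Let $U\subset|H|$ be a small ball consisting of smooth curves
$\Sigma_a$, with Prym varieties $P_a$. Choose a continuous family of
theta characteristics $\kappa_a$, and put
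\[
X=\{\kappa_a\otimes x\mid a\in U,\ x\in P_a\}\subset\cM.
\]
By (b), in the coordinates $(a,p)$ the form $\sigma|_X$ is proportional
to
\begin{equation}\label{form}
\sum da_r\wedge dp_r+\sum\beta_{rs}\,da_r\wedge da_s .
\end{equation}
Since $\sigma$ is closed, the functions $\beta_{rs}$ do not depend on
$p$.

Let $\hat S=\Pic^0(S)$. The group $S\times\hat S$ acts on $\cM$ by
translations and tensor products. One has
$H^0(N_\Sigma)=T_\Sigma|H|\oplus\Lie S$ and
$H^1({\cal O}_\Sigma)=\Lie P\oplus\Lie\hat S$. Therefore, along $X$,
\begin{equation}\label{transverse}
T\cM=TX\oplus\Lie(S\times\hat S).
\end{equation}

\subsection{The dual curve}

The varieties $P_a$ and $\hat S$ are complementary abelian subvarieties
of $J(\Sigma_a)$. Their intersection $K\cong(\Z/N)^2$ is the kernel of
both induced polarizations (\cite[Section 12.1]{BL}). Let
$\Theta=\{y\mid H^0(\kappa_a\otimes y)\neq0\}$ be the theta divisor, and
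$\hat H={\cal O}(\Theta)|_{\hat S}$. The bundle $\hat H$ is symmetric,
hence independent of $a$. It has type $(1,N)$.

Choose a basis $s_k$ of $H^0(\hat H)$. The pullback of $\Theta$ to
$P_a\times\hat S$ is given by an equation
\begin{equation}\label{decomposition}
\sum_k\Phi_k(a,x)\,s_k(\alpha)=0.
\end{equation}
Thus the meromorphic map $\varphi=[\Phi]\colon X\dashrightarrow|\hat H|$
sends a sheaf $\cE$ to {\bf the dual curve}
\[
D_\cE=\{\alpha\in\hat S\mid H^0(\cE\otimes\alpha)\neq0\}.
\]
The next lemma is a version in families of
\cite[Proposition 2.4]{BNR}.

\begin{lemma}\label{theta_map}
After a shift $p\mapsto p+c(a)$ and a constant change of coordinates in
$|\hat H|=\PP^n$, one has $\varphi(a,p)=[\vt(p,T(a))]$.
\end{lemma}

\pf The functions $\Phi_k$ are sections of a translate of the theta
bundle of $A_{T(a)}$. After a shift, we can write $\Phi=g(a)\vt$, up to
an invertible scalar factor, where $g(a)$ is a non-zero matrix.

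The pullback of $\Theta$ is invariant under the translations by
$(z,-z)$, $z\in K$. Therefore, $g(a)$ intertwines the projective
representations of $K$ on the two spaces of sections. These
representations are irreducible, hence $g(a)$ is invertible. In the
bases $\vt_k$ and $s_k$ they are given by matrices which do not depend
on $a$. The centralizer of $K$ in $PGL(N)$ is finite. By continuity, the
class of $g(a)$ in $PGL(N)$ is constant.\eop

Let $\cM^0\subset\cM$ be the open set of sheaves with $D_\cE\neq\hat S$.
For $\cE\in\cM^0$, the Fourier--Mukai transform is represented by an
injective map of vector bundles of the same rank, and $D_\cE$ is the
zero divisor of its determinant. Denote the cokernel by $\hat\cE$. Its
fibre at $\alpha$ is $H^1(\cE\otimes\alpha)$.

Since $\NS(\hat S)=\Z\hat H$, the curve $D_\cE$ is integral. Hence
$\hat\cE$ is a point of the analogous moduli space $\hat\cM$ of sheaves
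on $\hat S$. The Fourier--Mukai transform is an equivalence
(\cite{Mu1}), so it respects the Ext groups and the Yoneda product.
Therefore, $\cE\mapsto\hat\cE$ is an open embedding $\cM^0\to\hat\cM$,
and a tangent subspace is isotropic if and only if its image is.

\begin{lemma}\label{submersion}
For a general $\cE\in X$ the curve $D_\cE$ is smooth. Whenever $D_\cE$
is a smooth curve, $\varphi$ is a submersion at $\cE$, and the kernel of
$d\varphi$ is Lagrangian in $T_\cE X$.
\end{lemma}

\pf By (c), applied to $\hat\cM$, the dual curve is smooth for a dense
set of points of $\cM^0$. The group $S\times\hat S$ changes the dual
curve only by translations. Therefore, the first assertion follows from
\eqref{transverse}.

By (b), the map $\cE\mapsto D_\cE$ has a surjective differential
\[
T_\cE\cM\longrightarrow T|\hat H|\oplus\Lie\hat S
\]
with isotropic kernel. This differential takes $TX$ to the first
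summand and $\Lie(S\times\hat S)$ to the second. Hence $d\varphi$ is
surjective, and its kernel is isotropic of dimension $n$.\eop

\subsection{Involutivity}

\begin{proposition}\label{involutive}
Every double-elliptic prepotential is a solution.
\end{proposition}

\pf The surfaces with $\NS(S)=\Z H$ are dense in the moduli space, and
by continuity it suffices to consider them. By Lemmas \ref{theta_map}
and \ref{submersion}, the ratios of the functions $\vt_k(p,F''(a))$
commute with respect to a form of the shape \eqref{form}. Notice that
the shift $p\mapsto p+c(a)$ preserves this shape.

The Poisson bracket of \eqref{form} differs from the standard one by a
bivector in the $p$-directions, with coefficients depending only on $a$.
As in Claim \ref{linear}, we obtain
\begin{equation}\label{two_terms}
\Omega_{F''}(F''')+\sum_{r,s}\beta'_{rs}(a)\;
\vt\wedge\partial_r\vt\wedge\partial_s\vt=0
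\end{equation}
for some functions $\beta'_{rs}$. Now, $\vt(-p)=\iota\vt(p)$, where
$\iota$ is a permutation matrix. The first summand of \eqref{two_terms}
contains three derivatives in $p$, and the second contains two. Evaluate
\eqref{two_terms} at $-p$ and apply $\iota^{-1}$. This gives the same
equation with the opposite sign of the first summand. Therefore,
$\Omega_{F''}(F''')=0$.\eop

\section{The weak coupling limit}

\subsection{The equations at the boundary}\label{boundary}

From now on, the indices $i,j,l$ run from 1 to $N$. A multilinear form
on $\h^*$ is written as an array, such as $C_{ijl}=C(e_i,e_j,e_l)$,
whose sum over each index is zero. For $I\subset\{1,\dots,N\}$ we put
$e_I=\sum_{i\in I}e_i$.

Write $T=\tau T_0+T'$ and $q=\e(\tau)$. Representing the elements of
$L_k$ by integer vectors with sum $k$, we find that $\vt_k$ is a
constant multiple of
\[
h_k(p)=\sum_{m_1+\dots+m_N=k}q^{\sum m_i(m_i-1)/2}\;
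\e\big(\tfrac12T'(m,m)+\langle m,p\rangle\big).
\]
This function is holomorphic in $(q,T',p)$ in a neighbourhood of $q=0$.
For $q=0$ only the vectors $m=e_I$ with $|I|=k$ contribute. In
particular, $h_0=1$ for $q=0$.

Replace $\vt$ by $(h_0,\dots,h_{N-1})$ in \eqref{Omega}. The Fourier
coefficients of the result are holomorphic functions of $(q,T',C)$,
linear in $C$. Let $\cZ$ be the analytic space which they define. For
$q\neq0$, a triple $(q,T',C)$ lies in $\cZ$ if and only if $C\in\cC_T$.

For $i\neq j$, put
\[
u_{ij}=\e(-T'_{ij}),\qquad v_{ij}=-2\pi\sqrt{-1}\,u_{ij}\,C_{iij}.
\]
If $T'$ depends on $a$ and $C$ is its derivative, then
$v_{ij}=\partial u_{ij}/\partial a_i$.

\begin{proposition}\label{equations}
Let $N\geq4$. On the analytic space $\cZ\cap\{q=0\}$ one has
\begin{equation}\label{pairwise}
C_{iij}+C_{ijj}=0,\qquad C_{ijl}=0\qquad(i,j,l\text{ distinct}),
\end{equation}
and, for each subset $I$ with 3 or 4 elements,
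\begin{equation}\label{EI}
E_I:=\sum_{\substack{i,j\in I\\ i<j}}v_{ij}
\Big(\prod_{l\in I\setminus\{i,j\}}u_{il}
-\prod_{l\in I\setminus\{i,j\}}u_{jl}\Big)=0.
\end{equation}
\end{proposition}

\pf Take the component of \eqref{Omega} with indices $(0,1,k)$, where
$k=2$ or $3$. Since $h_0=1$, it is a non-zero constant multiple of
\begin{multline*}
\sum_i\sum_{|J|=k}\big(C(e_i,e_J,e_J)-C(e_J,e_i,e_i)\big)\\
\times\e\big(\tfrac12T'(e_i,e_i)+\tfrac12T'(e_J,e_J)
+\langle e_i+e_J,p\rangle\big).
\end{multline*}
Distinct integer vectors with the same sum give distinct frequencies.

When $i\in J$, the frequency $e_i+e_J$ occurs only once, and we obtain
$C(e_i,e_J,e_J-e_i)=0$. For $J=\{i,j\}$ this is the first equation of
\eqref{pairwise}. Modulo the first equation, for $J=\{i,j,l\}$ it reads
$2C_{ijl}=0$.

The frequency $e_I$, with $|I|=k+1$, occurs for each $i\in I$, with
$J=I\setminus\{i\}$. By \eqref{pairwise}, the corresponding coefficient
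is
\[
-2\,\e\big(\tfrac12T'(e_I,e_I)\big)
\Big(\sum_{j\in J}C_{iij}\Big)\prod_{l\in J}u_{il}.
\]
Summing over $i$ and using $v_{ji}=-v_{ij}$, we get \eqref{EI}.\eop

The functions $u_{ij},v_{ij}$ with $i<j$ are local coordinates on the
linear space of all pairs $(T',C)$ satisfying \eqref{pairwise}. Denote
by $\cY$ the scheme defined in these coordinates by the equations
\eqref{EI}.

\begin{remark}
Considered as functional equations, \eqref{EI} are the integrability
conditions of Ruijsenaars and Schneider \cite{RS}. The equations with
$|I|=3$ are the ones used in \cite[Section 5]{ABMMZ}. For us, $u_{ij}$
and $v_{ij}$ are independent numbers, and the equations cannot be
differentiated. This is why the equations with $|I|=4$ are needed.
\end{remark}

\subsection{Degeneration of the curves}

The Weierstrass function $\wp(x;g_2,g_3)$ is meromorphic on $\C^3$, and
$\wp(x;0,0)=x^{-2}$. Let $\cW$ be the set of all
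\[
(\alpha,\beta,g_2,g_3,a)\in\C^*\times\C^3\times\h^*
\]
such that the numbers $\wp(a_i-a_j)$ are finite for $i\neq j$. This is a
connected manifold of dimension $N+3$. Define a map $\psi$ from $\cW$ to
the space of all $(u,v)$ by
\begin{equation}\label{psi}
u_{ij}=\alpha\,\wp(a_i-a_j)+\beta,\qquad
v_{ij}=\alpha\,\wp'(a_i-a_j).
\end{equation}
The following expansion is known in the physics literature
(\cite{BH}, \cite{AMM2}). We derive it in the form we need.

\begin{proposition}\label{degeneration}
There exist a non-empty open subset $\cW_1\subset\cW$ and a holomorphic
function $T'(q,\xi)$, defined for $\xi\in\cW_1$ and $q$ in a disc around
0, with the following properties.
\begin{description}
\item[(i)] For fixed $q=\e(\tau)\neq0$ and fixed
$\alpha,\beta,g_2,g_3$, the function $a\mapsto\tau T_0+T'(q,\xi)$ is the
Hessian of a double-elliptic prepotential.
\item[(ii)] One has $\e(-T'_{ij}(0,\xi))=\alpha\wp(a_i-a_j)+\beta$ for
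$i\neq j$.
\end{description}
\end{proposition}

\noindent{\bf Proof. Step 1:} Let $\theta$ be the odd theta function of
$E=\C/(\Z+\rho\Z)$. Choose $b_1,\dots,b_N$ with $\sum b_i=0$, distinct
in $E$, and a small $\varepsilon\neq0$. Put $h(x)=\prod\theta(x-b_i)$
and $y=\e(w)$, and consider the function
\[
f(x,y)=\sum_{m\in\Z}(-1)^mq^{m(m-1)/2}\,y^m\,h(x+m\varepsilon).
\]
It is a theta function for the lattice in the $(x,w)$-plane generated by
\[
(1,0),\quad(0,1),\quad(\rho,N\varepsilon),\quad(\varepsilon,\tau).
\]
In the coordinates $(Nx,w)$ this lattice has the standard form of type
$(N,1)$. Hence for small $q$ the quotient is a $(1,N)$-polarized abelian
surface $S$. The curves $\Sigma=\{f=0\}$ lie in one linear system $|H|$,
and $b$ is a local coordinate on it.

For $q=0$ and $y\in\C^*$ the equation becomes
$y=h(x)/h(x+\varepsilon)$, which defines a copy of $E$ with the points
$b_i$ and $b_i-\varepsilon$ removed. Also, $f$ is a holomorphic function
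of $x$, $y$ and $y'=q/y$ near $y=y'=0$, where it is equal to $h(x)$. So
the rest of $\Sigma$ consists of $N$ annuli
\[
yy'=q,\qquad x=x_i(y,y'),\qquad x_i(0,0)=b_i,
\]
with holomorphic $x_i$. Therefore, our family extends over $q=0$. The
special fibre is $E$ with $b_i$ glued to $b_i-\varepsilon$ for each $i$,
and $q$ is a smoothing parameter of every node.

\step{2} Let $A_i$ be the vanishing cycles, and $A_0,B_0$ the standard
cycles of $E$. Let $B_i$ be the cycle going from $b_i-\varepsilon$ to
$b_i$ along the short segment and returning through the $i$-th annulus,
normalized by $\int_{B_i}dw=\tau$. In $H_1(S,\Z)$, each $A_i$ goes to
$(0,1)$ and each $B_i$ to $(\varepsilon,\tau)$. Hence $H_1(P,\Z)$ is
generated by the cycles $A_i-A_j$ and $B_i-B_j$.

Let $\omega_0,\dots,\omega_N$ be the differentials dual to the
$A$-cycles, and $\Pi_{ij}=\int_{B_j}\omega_i$ for $1\leq i,j\leq N$.
The period matrix $T$ of $P$ is the restriction of $\Pi$ to the vectors
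with sum zero. By the standard formulas for nodal degenerations
(\cite[Chapter III]{F}),
\[
\Pi_{ij}=\tau\delta_{ij}+T'_{ij},
\]
where $T'$ is holomorphic across $q=0$. For $q=0$ its off-diagonal
entries are the integrals of the limit differentials
\[
\omega_i=\frac1{2\pi\sqrt{-1}}\;
d\log\frac{\theta(x-b_i)}{\theta(x-b_i+\varepsilon)}.
\]
Comparing the $A$-periods, we find that $dw=\omega_1+\dots+\omega_N$.
Hence the rows of $T'$ have sum zero, and $T=\tau T_0+T'$. Integrating
$\omega_i$ from $b_j-\varepsilon$ to $b_j$, and writing $z=b_i-b_j$, we
obtain for $q=0$
\[
\e(-T'_{ij})=\frac{\theta(z+\varepsilon)\theta(z-\varepsilon)}{\theta(z)^2}
=\frac{\theta(\varepsilon)^2}{\theta'(0)^2}
\big(\wp(\varepsilon)-\wp(z)\big).
\]
The periods $a_i=\int_{A_i}x\,dw$ are holomorphic in $q$ and equal to
$b_i$ for $q=0$. So we can use $a$ instead of $b$ as a coordinate.

\step{3} We introduce two more parameters. First, we replace $a$ by
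$\lambda a$, which amounts to rescaling $\sigma_S$. Second, we replace
the pair $(\tau,T')$ by $(\tau-\mu,T'+\mu T_0)$. This does not change
$T$, and it multiplies all $u_{ij}$ by $\e(\mu/N)$.

Now $u_{ij}$ has the form \eqref{psi} for $q=0$. The period lattice of
$\wp$ is $\lambda^{-1}(\Z+\rho\Z)$, so $(\lambda,\rho)$ are local
coordinates for $(g_2,g_3)$. Further,
$-\beta/\alpha=\lambda^2\wp_E(\varepsilon)$, and $\alpha$ is
proportional to $\e(\mu/N)$. Since $\wp_E'(\varepsilon)\neq0$, the map
$(\lambda,\rho,\varepsilon,\mu)\mapsto(\alpha,\beta,g_2,g_3)$ is locally
biholomorphic.\eop

\begin{corollary}\label{Psi}
The formula
$\Psi(q,\xi)=\big(q,\,T'(q,\xi),\,\partial T'/\partial a\,(q,\xi)\big)$
defines a holomorphic map to $\cZ$. For $N\geq4$, one has
$\psi(\cW)\subset\cY$.
\end{corollary}

\pf For $q\neq0$ the first assertion is Proposition \ref{involutive},
and for $q=0$ it follows by continuity. Proposition \ref{equations} then
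gives $\psi(\cW_1)\subset\cY$, and $\cW$ is connected.\eop

\section{The tangent space to the Schottky locus}

We say that a property holds at {\bf a general point} of $\cW$ if it
holds outside a proper analytic subset.

\subsection{Four and five particles}

\begin{lemma}\label{four}
Let $N=4$. At a general point of $\cW$, the five equations \eqref{EI},
considered as linear equations for the six unknowns $v_{ij}$, are
independent.
\end{lemma}

\pf It suffices to check this at one point. Take $g_2=g_3=\beta=0$,
$\alpha=144$ and $a=(0,1,2,4)$. Then
\[
(u_{12},u_{13},u_{14},u_{23},u_{24},u_{34})=(144,36,9,144,16,36).
\]
With the unknowns in the same order, the equations $E_{123}$, $E_{124}$,
$E_{134}$, $E_{234}$, $E_{1234}$ are the rows of the matrix
\[
\begin{pmatrix}
-108&0&0&108&0&0\\
-7&0&128&0&135&0\\
0&-27&0&0&0&27\\
0&0&0&-20&108&128\\
-1980&-3888&4608&1008&20412&5040
\end{pmatrix}.
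\]
The first four rows give
\begin{gather*}
v_{23}=v_{12},\qquad v_{34}=v_{13},\\
128v_{14}=7v_{12}-135v_{24},\qquad 128v_{13}=20v_{12}-108v_{24}.
\end{gather*}
After these substitutions the last row becomes $-540v_{12}+14580v_{24}$,
which is a non-zero linear form.\eop

\begin{lemma}\label{five}
Let $N=5$. At a general point of $\cW$, the polynomials
\[
f_i(u)=(u-u_{i4})(u-u_{i5}),\qquad i=1,2,3,
\]
are linearly independent.
\end{lemma}

\pf Take $u_{ij}=(a_i-a_j)^{-2}$, with $a_4=1$ and $a_5=-1$, and put
$s_i=a_i^2$. Then $f_i$ is proportional to
$(s_i-1)^2u^2-2(s_i+1)u+1$. The polynomials $(s-1)^2$, $s+1$, $1$ form a
basis of the polynomials of degree at most 2. Hence the $f_i$ are
independent as soon as $s_1,s_2,s_3$ are distinct.\eop

\subsection{Any number of particles}

\begin{proposition}\label{tangent}
Let $N\geq4$, and let $\xi\in\cW$ be a general point. Then $d\psi$ is an
isomorphism from $T_\xi\cW$ onto the Zariski tangent space of $\cY$ at
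$\psi(\xi)$.
\end{proposition}

\noindent{\bf Proof. Step 1:} We may assume that the numbers $u_{ij}$,
$i<j$, are distinct, that all $v_{ij}$ are non-zero, and that Lemmas
\ref{four} and \ref{five} hold for all ordered subsets of 4 and 5
indices.

The points $(u_{ij},v_{ij})$ lie on the plane cubic $v^2=R(u)$, where
\[
R(u)=4\alpha^{-1}(u-\beta)^3-\alpha g_2(u-\beta)-\alpha^2g_3.
\]
The four coefficients of $R$ can be used as coordinates instead of
$\alpha,\beta,g_2,g_3$. We write the tangent vectors to $\cW$ as
$(\dot R,\dot a)$, where $\dot R$ is a polynomial of degree at most 3.
For any vector $(\dot u,\dot v)$, define its {\bf normal components} as
\[
\nu_{ij}=2v_{ij}\dot v_{ij}-R'(u_{ij})\dot u_{ij}.
\]
The vector $d\psi(\dot R,\dot a)$ has normal components
$\dot R(u_{ij})$. When $\dot R=0$, it has
$\dot u_{ij}=v_{ij}(\dot a_i-\dot a_j)$. Since there are at least six
distinct $u_{ij}$, these formulas show that $d\psi$ is injective.

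\step{2} Let $N=4$. By Lemma \ref{four}, the tangent space to $\cY$ has
dimension $12-5=7=\dim\cW$. This proves the proposition for $N=4$.

\step{3} Let $N\geq5$, and let $(\dot u,\dot v)$ be tangent to $\cY$. By
Step 2, its restriction to each subset $I$ of four indices has the form
$d\psi(\dot R_I,\dot a_I)$. In particular, $\nu_{ij}=\dot R_I(u_{ij})$
for $i,j\in I$. We claim that $\dot R_I$ does not depend on $I$.

For $l=1,2,3$, let $I_l=\{1,\dots,5\}\setminus\{l\}$. The polynomials
$\dot R_{I_1}$ and $\dot R_{I_2}$ take the same values at $u_{34}$,
$u_{35}$ and $u_{45}$. Arguing in the same way for the other two pairs,
we obtain
\begin{align*}
\dot R_{I_1}-\dot R_{I_2}&=c_3(u-u_{45})f_3,\\
\dot R_{I_2}-\dot R_{I_3}&=c_1(u-u_{45})f_1,\\
\dot R_{I_3}-\dot R_{I_1}&=c_2(u-u_{45})f_2,
\end{align*}
for some constants $c_i$. Adding these equations gives
$\sum c_if_i=0$. By Lemma \ref{five}, all $c_i$ vanish. Renaming the
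indices, we see that $\dot R_I=\dot R_{I'}$ whenever $I$ and $I'$ have
three elements in common. Any two subsets of four indices are joined by
a chain of such pairs. Therefore, all $\dot R_I$ are equal to one
polynomial $\dot R$.

\step{4} Subtracting $d\psi(\dot R,0)$, we may assume that $\dot R=0$.
Put $x_{ij}=\dot u_{ij}/v_{ij}$. On each subset $I$ of four indices,
$x_{ij}=(\dot a_I)_i-(\dot a_I)_j$. Hence $x_{ij}+x_{jl}+x_{li}=0$ for
all triples, and $x_{ij}=\dot a_i-\dot a_j$ for some $\dot a\in\h^*$.
The vectors $(\dot u,\dot v)$ and $d\psi(0,\dot a)$ have the same
$\dot u$ and the same normal components. Since $v_{ij}\neq0$, they
coincide.\eop

\subsection{The Prym locus is a component}\label{schottky_proof}

\noindent{\bf Proof of Theorem \ref{schottky}. Step 1:} Choose a general
point $\xi\in\cW_1$, and let $z=\Psi(0,\xi)=(0,T'_*,C_*)$. By
Propositions \ref{equations} and \ref{tangent}, the Zariski tangent
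space to $\cZ\cap\{q=0\}$ at $z$ has dimension at most $N+3$. Hence
$\dim T_z\cZ\leq N+4$.

On the other hand, $\Psi$ is an immersion at $(0,\xi)$, because it
preserves the coordinate $q$ and $d\psi$ is injective. Its source has
dimension $N+4$. Therefore, $\cZ$ is smooth at $z$, and it coincides
near $z$ with the image of $\Psi$.

\step{2} Fix $(q,T')=(0,T'_*)$, and consider the equations of $\cZ$ as
linear equations for $C$. By Lemma \ref{four}, on each subset of four
indices the numbers $v_{ij}$ of a solution are proportional to those of
$C_*$. The latter are all non-zero, so the proportionality factors
agree. Together with \eqref{pairwise}, this shows that the solutions
form the line $\C C_*$.

Choose among our linear equations $\dim\Sym^3\h-1$ independent ones. For
$(q,T')$ close to $(0,T'_*)$ they cut out a line close to $\C C_*$. Let
$q\neq0$, and suppose that $T=\tau T_0+T'$ has a non-zero admissible
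cubic. Then $\cC_T$ is this line, and it has a generator $C$ close to
$C_*$. By Step 1, $(q,T',C)$ lies in the image of $\Psi$. By Proposition
\ref{degeneration} (i), $A_T$ is a Prym variety.

Such matrices $T$ exist, because $\Psi$ takes values in $\cZ$. We have
found a non-empty subset of $\cS$, open in the classical topology, which
consists of Prym varieties and on which $\dim\cC_T=1$.

\step{3} The cubic $C_*$ takes $\dot a\in\h^*$ to a form whose
off-diagonal entries are non-zero multiples of $\dot a_i-\dot a_j$.
Hence $C_*$ is injective, and so are the cubics close to it. In
particular, $F'''\neq0$ for a general pair $\Sigma\subset S$, and
Proposition \ref{involutive} gives $\cP\subset\cS$.

The variety $\cP$ is irreducible and contains a non-empty open subset of
$\cS$. Therefore, it is a component of $\cS$. Finally, near the points
considered in Step 2, the map $(q,T',C)\mapsto T$ from $\cZ$ to $\HH$
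has two-dimensional fibres, corresponding to the choice of $\tau$ and to
the scale of $C$. Hence $\dim\cP=(N+4)-2$.\eop

\section{Torelli theorems}

\subsection{Recovering the integrable system}\label{one_fibre_proof}

\noindent{\bf Proof of Theorem \ref{one_fibre}:} Let
$\tilde\cS\subset\HH$ be the preimage of $\cS$. By Theorem
\ref{schottky} and Chevalley's theorem, there is a dense Zariski open
subset $\cP^\circ\subset\cP$ whose preimage $\tilde\cP^\circ\subset\HH$
has the following properties.
\begin{itemize}
\item It is smooth and open in $\tilde\cS$.
\item For each $T\in\tilde\cP^\circ$, the space $\cC_T$ is generated by
one injective cubic $C_T$.
\item Each $T\in\tilde\cP^\circ$ has the form $G''(b_0)$, where $G$ is a
double-elliptic prepotential with $G'''(b_0)\neq0$.
\end{itemize}
The subspaces $C_T(\h^*)\subset\Sym^2\h$ form a holomorphic distribution
of rank $n$ on $\tilde\cP^\circ$. For $G$ as above, the map $G''$ embeds
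a neighbourhood of $b_0$ as an integral manifold of this distribution.
Hence the distribution is a foliation.

Let $F$ be a non-quadratic solution with
$F''(a_0)=G''(b_0)\in\tilde\cP^\circ$. Since $F'''\neq0$ on a dense set,
$F''$ takes values in $\tilde\cS$. Near $a_0$ it takes values in
$\tilde\cP^\circ$, and by Claim \ref{linear} it is tangent to the
foliation. Therefore, $F''=G''\circ b$ for a holomorphic map $b$ with
$b(a_0)=b_0$.

Differentiating, we obtain $F'''(a)=G'''(b(a))\circ db$, as maps
$\h^*\to\Sym^2\h$. Also, $F'''(a)=\lambda(a)G'''(b(a))$ for some
function $\lambda$, because $\dim\cC_T=1$. Since $G'''$ is injective,
$db_r=\lambda\,da_r$ for all $r$. Then $d\lambda\wedge da_r=0$ for all
$r$, and $\lambda$ is constant, as $n\geq2$. It is non-zero, because $F$
is not quadratic. Thus $F(a)=\lambda^{-2}G(\lambda a+c)$, up to an
affine function. This proves (i) and (ii).\eop

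\subsection{Recovering the curve}\label{torelli_proof}

We return to the notation of Section \ref{FM}. We shall use the
following theorem of G.~Welters \cite{W}. Let $\Sigma$ be a smooth curve
of genus $g\geq5$, and $W^r_{g-1}$ the set of line bundles of degree
$g-1$ with $h^0>r$. Then every $y\in J(\Sigma)$ satisfying
$y+W^1_{g-1}\subset W^0_{g-1}$ lies on the difference surface
$\Sigma-\Sigma$.

\begin{proposition}\label{discriminant}
Let $N\geq5$ and $\NS(S)=\Z H$. Then the Zariski closure of the set of
critical values of $\varphi\colon X\dashrightarrow|\hat H|$ is the set
$\Delta$ of singular curves in $|\hat H|$. This holds however small the
ball $U$ is.
\end{proposition}

\noindent{\bf Proof. Step 1:} The bundle $\hat H$ is very ample, because
it has type $(1,N)$ with $N\geq5$ and $\hat S$ contains no elliptic
curves (\cite{Ra}). Hence $\Delta$ is the dual variety of $\hat S$. It
is irreducible, of dimension at most $n-1$. By Lemma \ref{submersion},
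all critical values lie in $\Delta$. It remains to find a set of
critical values of dimension $n-1$.

\step{2} Let $B\subset X\times\hat S$ be the set of all $(\cE,\alpha)$
such that $h^0(\cE\otimes\alpha)\geq2$ and $\varphi$ is defined at
$\cE$. We show that $B$ is non-empty.

Fix $\Sigma\in U$. Since $P+\hat S=J(\Sigma)$, each point of $W^1_{g-1}$
has the form $\cE\otimes\alpha$ with $\cE\in X$. If $B$ were empty, we
would have $D_\cE=\hat S$ for all such $\cE$, that is,
$\hat S+W^1_{g-1}\subset W^0_{g-1}$. By Welters' theorem, $\hat S$ would
coincide with the irreducible surface $\Sigma-\Sigma$. This is
impossible, because $\Sigma-\Sigma$ generates $J(\Sigma)$.

\step{3} Locally, the function \eqref{decomposition} is the determinant
of a square matrix of corank $h^0(\cE\otimes\alpha)$. Therefore, $B$ has
codimension at most 4, that is, $\dim B\geq2n-2$. For the same reason,
if $(\cE,\alpha)\in B$, then the function $\sum\Phi_ks_k(\alpha)$ on $X$
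vanishes at $\cE$ to order at least 2. This function is the pullback of
the equation of a hyperplane in $|\hat H|$. Hence $\cE$ is a critical
point of $\varphi$.

\step{4} Fix $D\in|\hat H|$, and consider the points
$(\cE,\alpha)\in B$ with $D_\cE=D$. The fibre of $\hat\cE$ at $\alpha$
has dimension at least 2. So $\alpha$ is one of the finitely many
singular points of $D$, and $\hat\cE$ is not a line bundle on $D$. By
(c), such sheaves form a subvariety of $\cM^0$ of dimension at most $N$.

This subvariety is preserved by the translations from $S$, which twist
$\hat\cE$ by line bundles. By \eqref{transverse}, its intersection with
$X$ has dimension at most $N-2=n-1$. Hence the fibres of the map
$B\to|\hat H|$ have dimension at most $n-1$, and its image has dimension
at least $n-1$.\eop

\noindent{\bf Proof of Theorem \ref{torelli}:} Since $\dim\cP=N+2$, the
Prym map is generically finite. Let $A_T\in\cP^\circ$ be very general.
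Then every pair $\Sigma\subset S$ with Prym variety $A_T$ satisfies
$\NS(S)=\Z H$ and has a non-quadratic prepotential $F$ with
$F''(a_0)=T$. We reconstruct this pair from $T$.

By Theorem \ref{one_fibre}, the matrix $T$ determines the map
$(a,p)\mapsto[\vt(p,F''(a))]$ near $a=a_0$, up to an affine change of
$a$. By Lemma \ref{theta_map} and Proposition \ref{discriminant}, the
critical values of this map determine $\Delta\subset\PP^n$. By
biduality, the dual variety $Y$ of $\Delta$ is the surface $\hat S$,
embedded by $\hat H$.

Consider the divisor
\[
\{(p,y)\mid\langle\vt(p,T),y\rangle=0\}\subset A_T\times Y.
\]
By \eqref{decomposition}, it is a translate of the pullback of $\Theta$
under the isogeny $P\times\hat S\to J(\Sigma)$. No non-zero translation
preserves $\Theta$, so the stabilizer of this divisor is the kernel of
the isogeny. Taking the quotient, we recover the principally polarized
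variety $J(\Sigma)$ together with its subvariety $P$. The classical
Torelli theorem gives $\Sigma\subset J(\Sigma)$, up to translation and
sign, and $S=J(\Sigma)/P$.\eop

\section{Three particles}\label{three_section}

In this section $N=3$, so the cubics are binary.

\subsection{A system of finite type}

Let $\HH^\circ\subset\HH$ be the set of all $T$ such that $\cC_T$
contains no non-zero cube $t^3$. Its complement is analytic, being the
projection of an analytic subset of $\HH\times\PP^1$.

\begin{lemma}\label{pencil}
The set $\HH^\circ$ contains all $T$ with $A_T$ simple. For
$T\in\HH^\circ$, one has $\dim\cC_T=2$.
\end{lemma}

\pf If $t^3\in\cC_T$, then the Wronskian of $\vt_0,\vt_1,\vt_2$ vanishes
on the line $\C t$. Hence a non-zero linear combination of these
functions vanishes on this line. Therefore, the line is not Zariski
dense in $A_T$, and $A_T$ is not simple.

Every plane in $\PP(\Sym^3\h)$ meets the curve of cubes. So
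$\dim\cC_T\leq2$ on $\HH^\circ$.

The opposite inequality is proved in \cite[Section 4]{ABMMZ}, by the
following argument. In the notation of Claim \ref{algebraic},
$\Omega_T(C)$ is a section of $\det(V^*\otimes M)$, invariant under the
kernel $K$ of the polarization. It descends to a section of a symmetric
line bundle of type $(1,3)$ on $A_T/K$. All these sections have the same
parity, and the two parity eigenspaces have dimensions 2 and 1. Hence
$\Omega_T$ has rank at most 2.\eop

Locally on $\HH^\circ$, the annihilator of $\cC_T$ is spanned by two
cubics $f_T,g_T\in\Sym^3\h^*$, depending holomorphically on $T$. They
are coprime, because $\cC_T$ contains no cubes. The equation for $F$
becomes
\begin{equation}\label{pde}
f_{F''}(\partial_a)F=g_{F''}(\partial_a)F=0.
\end{equation}
Since $f_T$ and $g_T$ are coprime, the map
\[
\Sym^k\h^*\oplus\Sym^k\h^*\longrightarrow\Sym^{k+3}\h^*,\qquad
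(x,y)\mapsto xf_T+yg_T,
\]
is injective for $k=1$ and bijective for $k=2$.

Differentiating \eqref{pde} once, we therefore obtain four independent
affine equations for the five components of $F^{(4)}$. Let $\cJ$ be the
set of all triples $(T,C,D)$, where $T\in\HH^\circ$, $C\in\cC_T$, and
$D\in\Sym^4\h$ satisfies these equations. This is a connected manifold
of dimension $3+2+1=6$. We call
\[
j_F(a)=\big(F''(a),F'''(a),F^{(4)}(a)\big)\in\cJ
\]
{\bf the jet} of a solution $F$ at $a$.

Differentiating \eqref{pde} twice, we express $F^{(5)}$ as a holomorphic
function of the jet. Thus, on each line through $a_0$, the map $j_F$
satisfies a holomorphic ordinary differential equation which does not
depend on $F$. This gives the following claim.

\begin{claim}\label{ode}
Up to an affine function, a solution with $F''(a_0)\in\HH^\circ$ is
determined by its jet at $a_0$. Its higher derivatives at $a_0$ are
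holomorphic functions of this jet. If the jets of solutions $F_m$ at
$a_0$ converge to $j_F(a_0)$, then the functions $F_m''$, for large $m$,
extend to a common ball around $a_0$ and converge there uniformly to
$F''$.\eop
\end{claim}

\subsection{Density of the double-elliptic jets}

\begin{proposition}\label{dense}
The jets of double-elliptic prepotentials are dense in $\cJ$.
\end{proposition}

\noindent{\bf Proof. Step 1:} Consider the family of Proposition
\ref{degeneration}. It has seven parameters $(q,\xi)$. For $q=0$, the
map $\xi\mapsto(u_{12},u_{13},u_{23})$ is a submersion at a general
point. Indeed, $\alpha$ and $\beta$ act by affine transformations, and
the ratio $(u_{12}-u_{13})/(u_{12}-u_{23})$ is a non-constant function
of $a$. Hence the period matrices of our family fill an open subset of
$\HH$, and the general one lies in $\HH^\circ$.

The Taylor expansion of the functions $u_{ij}$ at $a$, taken to a
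sufficiently high order, defines an immersion of a neighbourhood of a
general point of $\cW$. This is seen as in Step 1 of Proposition
\ref{tangent}: if all germs $\dot u_{ij}$ vanish, then $\dot R$ vanishes
on an open set, hence $\dot R=0$, and then $\dot a=0$.

Therefore, for small $q$, the number $q$ and the Taylor expansion of
$T'$ together define a map of rank 7. Passing from $(\tau,T')$ to
$T=\tau T_0+T'$ lowers the rank by at most one. By Claim \ref{ode}, the
Taylor expansion of $T$ is a function of the jet. So the jets of our
family contain a non-empty open subset of $\cJ$.

\step{2} Let $\cA'=\Gamma\backslash\HH$ be a fine moduli space with
level structure, and $\mathcal T$ the total space of the bundle
$\Sym^3\Lie$ over it. A jet of $F$ is the same thing as a point
$(A,C)\in\mathcal T$ together with the differential
\[
(\Lie A)^*=\h^*\longrightarrow T_{(A,C)}\mathcal T
\]
of the map $a\mapsto(F''(a),F'''(a))$. Thus $\cJ$ has a natural immersion
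into the algebraic vector bundle $\Hom(\Lie^*,T\mathcal T)$ over
$\mathcal T$.

The data $(S,\sigma_S,\Sigma)$, with a level structure on the Prym
variety, are parametrized by an algebraic variety. The cubic $F'''$ is
the differential of the Prym map along $|H|$, composed with the
algebraic isomorphism $T_\Sigma|H|\cong(\Lie P)^*$. Hence the
double-elliptic jets form a constructible subset $\mathcal D$ of this
vector bundle. Its dimension is at most $5+1=6$.

By Step 1 and analytic continuation, the connected manifold $\cJ$ is
mapped into the Zariski closure $\overline{\mathcal D}$. The set
$\overline{\mathcal D}\setminus\mathcal D$ has dimension at most 5, so
its preimage is nowhere dense in $\cJ$. A point of $\cJ$ which is mapped
to $\mathcal D$ is the jet of a double-elliptic prepotential, since the
identification $H_1(P,\Z)=Q\oplus L_0$ can be chosen arbitrarily.\eop

\noindent{\bf Proof of Theorem \ref{three}:} By Lemma \ref{pencil},
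$F''(a_0)\in\HH^\circ$. By Proposition \ref{dense}, the jet $j_F(a_0)$
is a limit of jets of double-elliptic prepotentials $F_m$. Translating
the variable and adding affine functions, we may assume that these jets
are taken at $a_0$, and that $F_m-F$ vanishes at $a_0$ together with its
differential. Claim \ref{ode} finishes the proof.\eop

\end{document}
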